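\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Approximation to Real Numbers by Fractions\\ with Square Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question going back to W.M.~{\sc Schmidt} asks whether there is a real
number $\xi$ such that the distance from $n^2\xi$ to the nearest integer is
always at least a constant multiple of $1/n$. The best lower bound that we
know of is a constant multiple of $1/(n\log n)$, obtained by
N.G.~{\sc Moshchevitin} with the method of Y.~{\sc Peres} and W.~{\sc Schlag}.
We combine this method with a mean square estimate and obtain
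$1/(n\sqrt{\log n})$, for a set of numbers $\xi$ of Hausdorff dimension one.
The same bound holds when the squares are replaced by any increasing sequence
of positive integers, with arbitrary shifts. It also holds for all
non-constant integer polynomials at once. We do not remove the remaining factor
$\sqrt{\log n}$, so Schmidt's question itself stays open.
\end{abstract}

\section{Introduction}

\subsection{Approximation with square denominators}

Let $\|x\|$ denote the distance from a real number $x$ to the nearest integer.
We are interested in how large $\|n^2\xi\|$ can remain, for a well chosen real
number $\xi$, as $n$ runs through the positive integers.

In $1948$, H.~{\sc Heilbronn} \cite{Hei} proved that, for each $\xi$ and each
$\epsilon>0$, the inequality $\|n^2\xi\|<n^{-1/2+\epsilon}$ has infinitely
many solutions. A.~{\sc Zaharescu} \cite{Zah} replaced $1/2$ by $2/3$ in this
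statement. In the opposite direction, a question going back to
W.M.~{\sc Schmidt} (see \cite{Sch} and the discussion in \cite{Mo1,Mo2}) asks
whether some real number $\xi$ satisfies
\begin{equation}\label{schmidt}
	\liminf_{n\to\infty}\ n\,\|n^2\xi\|>0 .
\end{equation}
Such a number would be the analogue, for square denominators, of a badly
approximable number.

The Borel--Cantelli lemma gives
$\|n^2\xi\|\geq n^{-1}(\log n)^{-1-\epsilon}$ for almost all $\xi$ and all
large $n$. On the other hand, by the theorem of R.J.~{\sc Duffin} and
A.C.~{\sc Schaeffer} \cite{DS}, the numbers $\xi$ with
\begin{equation}\label{mosh}
	\liminf_{n\to\infty}\ n\log n\,\|n^2\xi\|>0
\end{equation}
already form a set of measure zero. N.G.~{\sc Moshchevitin} \cite{Mo1} showed
that this set has positive Hausdorff dimension. To do so, he adapted the method
devised by Y.~{\sc Peres} and W.~{\sc Schlag} \cite{PS} for lacunary sequences.
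As far as we know, the factor $\log n$ in (\ref{mosh}) has not been lowered
since. Our first result replaces it by its square root.

\begin{theorem}\label{T:1}
	In each non-empty open interval, the real numbers $\xi$ with
\[
	\liminf_{n\to\infty}\ n\sqrt{\log n}\ \|n^2\xi\|\ \geq\ \frac1{700}
\]
	form a set of Hausdorff dimension $1$.
\end{theorem}

In particular, there are an irrational number $\xi$ and a constant $c>0$ such
that
\[
	\Big|\xi-\frac m{n^2}\Big|\geq\frac{c}{n^3\sqrt{\log n}}
	\qquad(m,n\in\mathbb Z,\ n\geq2).
\]
This falls short of (\ref{schmidt}), which we neither prove nor disprove.
The proof of Theorem \ref{T:1} is elementary and is completed in
\S\ref{S:squares}.

\subsection{Approximation with arbitrary denominators}

One may replace the squares by other integers $t_n$ and allow shifts $\eta_n$.
The Borel--Cantelli bound is unchanged. The method of \cite{PS} again leads to
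the factor $\log n$ for sequences of regular polynomial growth. We refer to
\cite{Mo1,Mo2} for such statements, and to the work of Y.~{\sc Bugeaud} and
N.G.~{\sc Moshchevitin} \cite{BM} for further uses of the method. In
\S\ref{S:general} we obtain the factor $\sqrt{\log n}$ without any condition on
the growth or on the arithmetic of the sequence.

\begin{theorem}\label{T:2}
	Let $t_1<t_2<\cdots$ be positive integers and let $\eta_1,\eta_2,\ldots$
	be real numbers. In each non-empty open interval, the real numbers $\xi$
	with
\begin{equation}\label{T:2:1}
	\liminf_{n\to\infty}\ n\sqrt{\log n}\ \|t_n\xi-\eta_n\|\ \geq\ \frac1{700}
\end{equation}
	form a set of Hausdorff dimension $1$.
\end{theorem}

The choice $t_n=n^2$, $\eta_n=0$ gives back Theorem \ref{T:1}. The general case
needs one outside result, the estimate of A.~{\sc Bondarenko} and
K.~{\sc Seip} \cite{BS} for sums of greatest common divisors.

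\subsection{Simultaneous bounds for all polynomials}

The main result of \cite{Mo1} extends (\ref{mosh}) to the values of a given
polynomial, which may have real coefficients. For integer polynomials, we show
in \S\ref{S:simult} that the improved bound holds for all of them with the same
number $\xi$.

\begin{theorem}\label{T:3}
	In each non-empty open interval, the real numbers $\xi$ such that
\[
	\liminf_{n\to\infty}\ n\sqrt{\log n}\ \|f(n)\xi\|>0
	\quad\text{for each non-constant }f\in\mathbb Z[T]
\]
	form a set of Hausdorff dimension $1$.
\end{theorem}

The three theorems come from a single construction, given in
Section \ref{S:construction}. Its frame is that of \cite{PS}. We remove dyadic
intervals step by step, and we bound what is lost at one step by comparison with
the set that was left some steps earlier. In \cite{PS} and \cite{Mo1} each
denominator is treated separately, and one has to go back about $\log n$ steps.
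We treat together all indices $n$ between two consecutive powers of $2$ and use
Parseval's identity. It is then enough to go back about $\sqrt{\log n}$ steps.

The passage from mean squares of dilated functions to sums of greatest common
divisors is classical (see for example \cite{DH}). Moment estimates also control
the step by step sieves of B.~{\sc Hough} \cite{Hou} and of P.~{\sc Balister},
B.~{\sc Bollob\'as}, R.~{\sc Morris}, J.~{\sc Sahasrabudhe} and M.~{\sc Tiba}
\cite{BBMST} for covering systems.

\section{A sieve on the unit interval}\label{S:construction}

\subsection{General setting}

We write $\mu$ for Lebesgue measure. For an integrable function $F$ of period
$1$, we put $\widehat F(m)=\int_0^1F(x)e^{-2\pi imx}\,dx$. For an integer
$M\geq1$, an \emph{$M$-cell} is one of the closed intervals
\[
	[a/M,(a+1)/M]\qquad(a=0,\ldots,M-1).
\]
For each integer $j\geq3$, we put
\[
	j^*=j-\lceil\sqrt j\,\rceil .
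\]

\begin{definition}\label{D:sieve}
	A \emph{sieve} is a sequence of pairs $(M_j,E_j)_{j\geq1}$, where
	$2\leq M_1<M_2<\cdots$ are powers of $2$ and each $E_j$ is a union of
	$M_j$-cells. Its \emph{residual set} consists of the numbers $\xi\in[0,1]$
	which, for each sufficiently large $j$, belong to an $M_j$-cell not
	contained in $E_j$. The sieve is \emph{admissible} if, for each
	sufficiently large $j$ and each union $S$ of $M_{j^*}$-cells, we have
\begin{equation}\label{adm}
	\mu(S\cap E_j)\ \leq\
	\frac{5}{128\sqrt j}\,\mu(S)+2^{-\sqrt j/3}\mu(S)^{1/2}.
\end{equation}
\end{definition}

Note that $M_j\geq2^j$, and that an $M_i$-cell is a union of $M_j$-cells
whenever $i\leq j$. For a finite set $\mathcal T$ of positive integers, we
define
\[
	G(\mathcal T)=\sum_{t,t'\in\mathcal T}\frac{\gcd(t,t')}{\sqrt{tt'}} .
\]

\subsection{Inequalities}

This paragraph provides the estimate through which (\ref{adm}) will be checked.
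We first bound a union of cells from above by a trigonometric polynomial.

\begin{lemma}\label{L:fejer}
	Let $S$ be a union of $M$-cells. There is a trigonometric polynomial
	$P\geq0$ of period $1$ such that $P\geq1/5$ on $S$ and
\[
	\widehat P(0)=\mu(S),\qquad
	\widehat P(m)=0\ \text{ for }|m|\geq M,\qquad
	\sum_m|\widehat P(m)|^2\leq\mu(S).
\]
\end{lemma}

\begin{proof}
Put $P(x)=\int_SK(x-y)\,dy$, where $K$ is the Fej\'er kernel
\[
	K(x)=\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)e^{2\pi imx}
	=\frac1M\Big(\frac{\sin\pi Mx}{\sin\pi x}\Big)^2 .
\]
Then $P\geq0$. The Fourier coefficients of $P$ are those of the characteristic
function of $S$ multiplied by $\max\{0,1-|m|/M\}$. This and Parseval's identity
give the three displayed properties.

For $|x|\leq1/(2M)$, we have $|\sin\pi Mx|\geq2M|x|$ and
$|\sin\pi x|\leq\pi|x|$, so $K(x)\geq4M/\pi^2$. Each $x\in S$ is an endpoint of
an interval of length $1/(2M)$ contained in $S$. Thus $P(x)\geq2/\pi^2>1/5$.
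\end{proof}

\begin{proposition}\label{P:ineq}
	Let $\mathcal T$ be a set of $N$ positive integers, each at least $T>0$.
	Let $(\theta_t)_{t\in\mathcal T}$ be real numbers, let $0<\delta<1/4$, and
	put
\[
	E=\{x\in[0,1]\ | \ \|tx-\theta_t\|<2\delta
	\text{ for some }t\in\mathcal T\}.
\]
	Then each union $S$ of $M$-cells satisfies
\[
	\mu(S\cap E)\ \leq\ 20N\delta\,\mu(S)
	+30\,\delta\Big(\frac{M\,G(\mathcal T)}{T}\Big)^{1/2}\mu(S)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of the set of real numbers $x$ with
$\|x\|<2\delta$. We have $\widehat\chi(0)=4\delta$ and
$|\widehat\chi(h)|\leq4\delta$ for each $h$. The function
\[
	F(x)=\sum_{t\in\mathcal T}\chi(tx-\theta_t)
\]
is non-negative, and $F\geq1$ on $E$. The $m$-th Fourier coefficient of
$\chi(tx-\theta_t)$ vanishes unless $t$ divides $m$, in which case its absolute
value is $|\widehat\chi(m/t)|$. Hence
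\[
	\widehat F(0)=4N\delta
	\quad\text{and}\quad
	|\widehat F(m)|\leq4\delta\,\rho(m),
\]
where $\rho(m)$ is the number of elements of $\mathcal T$ dividing $m$.

Two elements $t,t'$ of $\mathcal T$ have at most $2M\gcd(t,t')/(tt')$ common
multiples $m$ with $0<|m|<M$. Since $\sqrt{tt'}\geq T$, we obtain
\[
	\sum_{0<|m|<M}|\widehat F(m)|^2
	\leq16\delta^2\sum_{t,t'\in\mathcal T}\frac{2M\gcd(t,t')}{tt'}
	\leq32\,\delta^2\,\frac{M\,G(\mathcal T)}T .
\]
Let $P$ be as in Lemma \ref{L:fejer}. By the Cauchy--Schwarz inequality,
\begin{align*}
	\mu(S\cap E)&\leq5\int_0^1P(x)F(x)\,dx
	=5\sum_{|m|<M}\widehat P(-m)\widehat F(m)\\
	&\leq20N\delta\,\mu(S)
	+5\sqrt{32}\,\delta\Big(\frac{M\,G(\mathcal T)}{T}\Big)^{1/2}\mu(S)^{1/2}.
\end{align*}
The conclusion follows because $5\sqrt{32}<30$.
\end{proof}

\subsection{A sequence of nested sets}

We now show that an admissible sieve leaves some point. We allow small
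additional sets $A_j$ to be removed on the way. They will serve in the next
paragraph to estimate the dimension.

\begin{proposition}\label{P:nested}
	Let $(M_j,E_j)_{j\geq1}$ be an admissible sieve and let $I$ be a
	$2^k$-cell for some integer $k\geq0$. There is an index $j_0$ with the
	following property. Suppose that, for each $j>j_0$, we are given a union
	$A_j$ of $M_j$-cells with
\begin{equation}\label{Aj}
	\mu(A_j)\leq2^{3-\sqrt j}.
\end{equation}
	Then there is a point $\xi\in I$ which, for each $j>j_0$, belongs to an
	$M_j$-cell not contained in $E_j\cup A_j$.
\end{proposition}

\begin{proof}
Choose $j_0\geq\max\{16,2k\}$ so large that, for each $j>j_0$, the condition
(\ref{adm}) holds and
\begin{equation}\label{j0}
	\frac{2^{-\sqrt j/12}}{\mu(I)^{1/2}}\leq\frac1{128\sqrt j},
	\qquad
	\frac{2^{3-\sqrt j/2}}{\mu(I)}\leq\frac1{16\sqrt j}.
\end{equation}
Put $S_j=I$ for $0\leq j\leq j_0$. For $j>j_0$, let $S_j$ be the union of the
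$M_j$-cells which are contained in $S_{j-1}$ but not in $E_j\cup A_j$. These
sets are compact and nested. For each $j\geq j_0/2$, the set $S_j$ is a union of
$M_j$-cells. It suffices to prove that
\begin{equation}\label{claim}
	\mu(S_j)\geq\Big(1-\frac1{8\sqrt j}\Big)\mu(S_{j-1})
	\quad\text{for each }j\geq1 .
\end{equation}
Indeed, no $S_j$ is then empty, and any point $\xi$ of their intersection has
the required property.

The inequality (\ref{claim}) is clear for $j\leq j_0$. Fix $j>j_0$ and assume it
for all smaller indices. Put $i=j^*$. Since $j>16$, we have $j/2\leq i<j$.

The induction hypothesis has two consequences. First, we have
$1-u\geq e^{-8u/7}$ for $0\leq u\leq1/8$, and
$\sum_{m\leq j}m^{-1/2}\leq2\sqrt j$. As $2/7<(\log2)/2$, this gives
\begin{equation}\label{global}
	\mu(S_i)\geq\mu(S_{j-1})\geq e^{-2\sqrt j/7}\mu(I)
	\geq2^{-\sqrt j/2}\mu(I).
\end{equation}
Secondly, there are fewer than $\sqrt j$ indices $m$ with $i<m<j$, and each of
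them exceeds $j/2$. So
\begin{equation}\label{local}
	\mu(S_{j-1})\geq\Big(1-\sum_{i<m<j}\frac1{8\sqrt m}\Big)\mu(S_i)
	\geq\Big(1-\frac{\sqrt2}8\Big)\mu(S_i)\geq\frac34\,\mu(S_i).
\end{equation}

By (\ref{global}) and the first inequality in (\ref{j0}), we have
\[
	2^{-\sqrt j/3}\mu(S_i)^{1/2}
	\leq\frac{2^{-\sqrt j/12}}{\mu(I)^{1/2}}\,\mu(S_i)
	\leq\frac{\mu(S_i)}{128\sqrt j}.
\]
Since $S_i$ is a union of $M_{j^*}$-cells, we may apply (\ref{adm}) to it.
Together with (\ref{local}), this yields
\[
	\mu(S_{j-1}\cap E_j)\leq\mu(S_i\cap E_j)
	\leq\frac{6\,\mu(S_i)}{128\sqrt j}
	\leq\frac{\mu(S_{j-1})}{16\sqrt j}.
\]
Moreover (\ref{Aj}), the second inequality in (\ref{j0}) and (\ref{global}) give
\[
	\mu(A_j)\leq\frac{2^{-\sqrt j/2}\mu(I)}{16\sqrt j}
	\leq\frac{\mu(S_{j-1})}{16\sqrt j}.
\]
The set $S_{j-1}\setminus S_j$ is contained in $(S_{j-1}\cap E_j)\cup A_j$, so
the last two estimates prove (\ref{claim}).
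\end{proof}

\subsection{Dimension of the residual set}

\begin{corollary}\label{C:dim}
	The residual set of an admissible sieve meets each non-empty open
	subinterval of $[0,1]$ in a set of Hausdorff dimension $1$.
\end{corollary}

\begin{proof}
Let $R$ be the residual set. The given subinterval contains a $2^k$-cell $I$ for
some $k$. Let $j_0$ be as in Proposition \ref{P:nested}, and suppose that
$R\cap I$ is empty or has dimension less than some $s\in(0,1)$. We have
$r\,2^{\sqrt{\log_2(1/r)}}\leq r^s$ for all small $r>0$. So $R\cap I$ is covered
by a countable family $\mathcal U$ of intervals $U$, with lengths
$0<|U|\leq1/M_{j_0}$, such that
\[
	\sum_{U\in\mathcal U}|U|\,2^{\sqrt{\log_2(1/|U|)}}\leq1 .
\]
For $j>j_0$, let $\mathcal U_j$ consist of the $U\in\mathcal U$ with
$1/M_j<|U|\leq1/M_{j-1}$, and let $A_j$ be the union of the $M_j$-cells which
meet a member of $\mathcal U_j$. The $M_j$-cells meeting a given
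$U\in\mathcal U_j$ have total length at most $3|U|$. Since
$M_{j-1}\geq2^{j-1}$, we find that
\[
	\mu(A_j)\leq3\sum_{U\in\mathcal U_j}|U|
	\leq3\cdot2^{-\sqrt{j-1}}\leq2^{3-\sqrt j}.
\]
Let $\xi$ be the point given by Proposition \ref{P:nested}. It lies in
$R\cap I$. For each $j>j_0$, it also lies in a cell which meets no member of
$\mathcal U_j$. Since $\mathcal U$ is the union of the families $\mathcal U_j$,
the point $\xi$ is not covered. This is a contradiction.
\end{proof}

\section{Applications}

The sets considered in the three theorems are invariant under translation by
integers. So it is enough to work with open subintervals of $[0,1]$.

\subsection{A criterion for a single sequence}

\begin{proposition}\label{P:criterion}
	Let $(t_n)_{n\geq1}$ and $(\eta_n)_{n\geq1}$ be as in Theorem \ref{T:2},
	and put $\mathcal T_j=\{t_n\ | \ 2^j\leq n<2^{j+1}\}$. Suppose that
\begin{equation}\label{hyp}
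	G(\mathcal T_j)\leq2^{\,j+\sqrt j/4}
	\quad\text{for each sufficiently large }j.
\end{equation}
	Then the conclusion of Theorem \ref{T:2} holds for these sequences.
\end{proposition}

\begin{proof}
For $j\geq1$, put
\[
	\delta_j=\frac{2^{-j-9}}{\sqrt j},\qquad T_j=t_{2^{j+1}},
\]
and let $M_j$ be the power of $2$ with $T_j/\delta_j\leq M_j<2T_j/\delta_j$.
The ratio $T_j/\delta_j$ at least doubles when $j$ increases by $1$, so
$2\leq M_1<M_2<\cdots$. Let $E_j$ be the union of the $M_j$-cells containing a
point $x$ such that
\[
	\|t_nx-\eta_n\|<\delta_j\quad\text{for some $n$ with }2^j\leq n<2^{j+1}.
\]
For these $n$ we have $t_n/M_j\leq\delta_j$. Hence each point $y$ of $E_j$
satisfies $\|t_ny-\eta_n\|<2\delta_j$ for one of them.

We claim that the sieve $(M_j,E_j)_{j\geq1}$ is admissible. Let $j$ be large,
put $i=j^*$, and let $S$ be a union of $M_i$-cells. Since $i+1\leq j$, each
element of $\mathcal T_j$ is at least $T_i$. We apply Proposition \ref{P:ineq}
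to $\mathcal T_j$ with $N=2^j$, $T=T_i$, $\delta=\delta_j$ and $M=M_i$. The
coefficient of $\mu(S)$ is
\[
	20\cdot2^j\delta_j=\frac5{128\sqrt j}.
\]
To bound the coefficient of $\mu(S)^{1/2}$, we use $M_i/T_i<2/\delta_i$ and
(\ref{hyp}). They give
\[
	\delta_j^2\,\frac{M_i\,G(\mathcal T_j)}{T_i}
	\leq2^{\,i-2j-8}\,\frac{\sqrt i}{j}\,G(\mathcal T_j)
	\leq2^{-8-3\sqrt j/4}.
\]
So this coefficient is at most $2^{1-3\sqrt j/8}$, which is less than
$2^{-\sqrt j/3}$ for large $j$. This proves the claim.

Now let $\xi$ belong to the residual set. For each large $j$ and each $n$ with
$2^j\leq n<2^{j+1}$, we have
\[
	\|t_n\xi-\eta_n\|\geq\delta_j
	\geq\frac{\sqrt{\log2}}{512\,n\sqrt{\log n}}
	>\frac1{700\,n\sqrt{\log n}} .
\]
Thus $\xi$ satisfies (\ref{T:2:1}), and Corollary \ref{C:dim} completes the
proof.
\end{proof}

\subsection{Case of the squares}\label{S:squares}

\begin{proof}[Proof of Theorem \ref{T:1}]
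Take $t_n=n^2$ and $\eta_n=0$, and put $N=2^j$. A positive integer $d$ has fewer
than $2N/d$ multiples in the interval $[N,2N)$. Grouping the pairs $(m,n)$
according to $d=\gcd(m,n)$, we get
\[
	G(\mathcal T_j)=\sum_{N\leq m,n<2N}\frac{\gcd(m,n)^2}{mn}
	\leq\frac1{N^2}\sum_{d<2N}d^2\Big(\frac{2N}d\Big)^2\leq8N .
\]
So (\ref{hyp}) holds and Proposition \ref{P:criterion} applies.
\end{proof}

\subsection{General case}\label{S:general}

From here on we use the following estimate.

\begin{theorem}[A.~{\sc Bondarenko} and K.~{\sc Seip}, \cite{BS}]\label{T:BS}
	There is an absolute constant $A$ such that, for each sufficiently large
	$N$ and each set $\mathcal T$ of $N$ positive integers,
\[
	G(\mathcal T)\leq
	N\exp\bigg(A\sqrt{\frac{\log N\,\log\log\log N}{\log\log N}}\bigg).
\]
\end{theorem}

The argument of the exponential is $o(\sqrt{\log N})$. Hence there is an
absolute constant $r_0$ such that
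\begin{equation}\label{BS}
	G(\mathcal T)\leq2^{\,r+\sqrt r/4}
	\quad\text{whenever $r\geq r_0$ and $\mathcal T$ has $2^r$ elements.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:2}]
The set $\mathcal T_j$ has $2^j$ elements. So (\ref{BS}) gives (\ref{hyp}), and
Proposition \ref{P:criterion} applies.
\end{proof}

\subsection{Simultaneous case}\label{S:simult}

\begin{proof}[Proof of Theorem \ref{T:3}]
Replacing $f$ by $-f$ does not change $\|f(n)\xi\|$. So we only consider the
non-constant integer polynomials with positive leading coefficient. List them as
$f_1,f_2,\ldots$, and let $d_l$ be the degree of $f_l$. For $l,r\geq1$, put
\[
	\delta_{l,r}=\frac{2^{-r-l-9}}{\sqrt{(d_l+2)r}} .
\]
When $f_l(2^{r+1})>0$, let $j(l,r)$ be the least integer $j$ with
$2^j\geq f_l(2^{r+1})/\delta_{l,r}$. For fixed $l$, the ratio $j(l,r)/r$ tends
to $d_l+1$ as $r\to\infty$. We may therefore choose $r_l\geq r_0$ such that
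$f_l$ is positive and strictly increasing on $[2^{r_l},\infty)$ and such that,
for each $r\geq r_l$,
\begin{equation}\label{rl}
\begin{gathered}
	f_l(2^{r+1})\leq2^{d_l+1}f_l(2^r),
	\qquad r\leq j(l,r)\leq(d_l+2)r,\\
	30\cdot2^{1+d_l/2}\,2^{-\sqrt r/24}\leq2^{-l}.
\end{gathered}
\end{equation}
For $r\geq r_l$, the ratio $f_l(2^{r+1})/\delta_{l,r}$ at least doubles when $r$
increases by $1$. So $j(l,r)$ is strictly increasing in $r$.

For $r\geq r_l$, let $E_{l,r}$ be the union of the $2^{j(l,r)}$-cells containing
a point $x$ such that $\|f_l(n)x\|<\delta_{l,r}$ for some $n$ with
$2^r\leq n<2^{r+1}$. By the choice of $j(l,r)$, each point $y$ of $E_{l,r}$
satisfies $\|f_l(n)y\|<2\delta_{l,r}$ for one of these $n$. Put $M_j=2^j$, and
let $E_j$ be the union of the sets $E_{l,r}$ with $r\geq r_l$ and $j(l,r)=j$.
Each $l$ contributes at most one set to this union.

Let $j\geq3$, let $E_{l,r}$ be one of the sets forming $E_j$, and let $S$ be a
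union of $M_{j^*}$-cells. We apply Proposition \ref{P:ineq} with zero shifts and
\begin{gather*}
	\mathcal T=\{f_l(n)\ | \ 2^r\leq n<2^{r+1}\},\qquad N=2^r,\\
	T=f_l(2^r),\qquad\delta=\delta_{l,r},\qquad M=2^{j^*}.
\end{gather*}
Since $j\leq(d_l+2)r$, the coefficient of $\mu(S)$ satisfies
\[
	20\cdot2^r\delta\leq2^{-l}\,\frac5{128\sqrt j}.
\]
The minimality of $j$ and (\ref{rl}) give
$M\leq2^{j-\sqrt j}\leq2^{d_l+2-\sqrt j}\,T/\delta$. From (\ref{BS}) and
$r\leq j$, we get $\delta\,G(\mathcal T)\leq2^{\sqrt j/4}$. So the coefficient
of $\mu(S)^{1/2}$ is at most
\[
	30\cdot2^{1+d_l/2}\,2^{-3\sqrt j/8}\leq2^{-l}\,2^{-\sqrt j/3},
\]
by the last inequality in (\ref{rl}). Summing over $l$, we obtain (\ref{adm}).
Thus the sieve $(M_j,E_j)_{j\geq1}$ is admissible.

Let $\xi$ belong to its residual set and fix $l$. For each large $r$ and each
$n$ with $2^r\leq n<2^{r+1}$, we have
\[
	\|f_l(n)\xi\|\geq\delta_{l,r}
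	\geq\frac{2^{-l}}{700\sqrt{d_l+2}}\cdot\frac1{n\sqrt{\log n}} .
\]
The theorem now follows from Corollary \ref{C:dim}.
\end{proof}

\begin{remark}\rm
The following informal count indicates why our argument stops at
$\sqrt{\log n}$. Suppose that step $j$ removes a proportion $c_j$ of what is
left. The remaining set then has measure about $e^{-(c_1+\cdots+c_j)}$. The
second term in Proposition \ref{P:ineq} is harmless only if we go back a number
of steps of the order of $c_1+\cdots+c_j$. The comparison (\ref{local}) over
that many steps requires $c_j(c_1+\cdots+c_j)$ to be small. This allows $c_j$ of
the order of $j^{-1/2}$, whereas (\ref{schmidt}) corresponds to a constant
$c_j$.
\end{remark}

\end{document}
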